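\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\ia}{\bar{\alpha}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}

\title{The constant in the isoperimetric number of the incidence graph of $\PG(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write the vertex-isoperimetric number of the point-hyperplane incidence graph of $\PG(n,q)$ as $1-c_{n,q}q^{(n+1)/2}/v$, where $v$ is the number of points. Elvey Price, Surani and Zhou proved that $\frac12-o(1)\le c_{n,q}<1$ as the characteristic grows, and suggested that $c_{n,q}\ge\frac12$ always holds. We prove this, with equality exactly when $q=2$ and $n$ is odd, and we raise the asymptotic constant above $\frac12$. In the other direction, we show that $c_{n,p}$ is bounded away from $1$ over all odd $n$ and all primes $p$. This rests on a robust version of Segre's theorem on conics.

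\medskip

{\it Keywords:}~ vertex-isoperimetric number; incidence-free number; projective space; conic; polarity graph

{\it AMS subject classification (2020):}~ 05C40, 05B25, 51E21
\end{abstract}

\section{Introduction}

Isoperimetric numbers measure how well a graph expands; see \cite{HLW} for a survey. Eigenvalues and second moment counts bound them from below, but it is usually hard to tell how accurate such bounds are. We study this question for the incidence graphs of finite projective spaces.

For a set $X$ of vertices of a graph $\Gamma=(V,E)$, let $N(X)$ consist of the vertices outside $X$ with a neighbour in $X$. The \emph{vertex-isoperimetric number} $i_V(\Gamma)$ is the least value of $|N(X)|/|X|$ over all $X$ with $0<|X|\le|V|/2$. We write $\Gamma_{n,q}$ for the incidence graph between the set $V_1$ of points and the set $V_2$ of hyperplanes of $\PG(n,q)$. These form a symmetric design with parameters
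$$
(v,k,\lambda)=\left(\frac{q^{n+1}-1}{q-1},\frac{q^{n}-1}{q-1},\frac{q^{n-1}-1}{q-1}\right),
$$
which satisfy $k^2-\lambda v=k-\lambda=q^{n-1}$. Define $c_{n,q}$ by
$$
i_V(\Gamma_{n,q})=1-c_{n,q}\,\frac{q^{(n+1)/2}}{v}.
$$

Call a pair of sets $S\subseteq V_1$, $T\subseteq V_2$ \emph{incidence-free} if no edge joins them. The \emph{incidence-free number} $\ia(\Gamma_{n,q})$ is the largest value of $\min\{|S|,|T|\}$ over such pairs. Taking $|S|=|T|$ and $X=S\cup(V_2\setminus T)$ shows that
\begin{equation}\label{eq:basic}
c_{n,q}\,q^{(n+1)/2}\ge\ia(\Gamma_{n,q}).
\end{equation}

Upper bounds for incidence-free pairs go back to Haemers \cite{Haemers}; see also De Winter, Schillewaert and Verstraete \cite{DSV} and Stinson \cite{Stinson}. Independent sets in polarity graphs, studied in \cite{MW,MPS}, provide examples. More recently the incidence-free number has been related to edge domination by Spiro, Adriaensen and Mattheus \cite{SAM}, and to colourings of Kneser graphs by Heering, Metsch, Taranchuk and Weiner \cite{HMTW}.

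The closest earlier work is that of Elvey Price, Surani and Zhou \cite[Theorem 1]{ESZ}. They proved that if $n\ge2$, $q$ is a power of the prime $p$ and $0<\epsilon<\frac14$, then
\begin{equation}\label{eq:old}
\tfrac12-O(p^{\epsilon-1/4})\le c_{n,q}<1.
\end{equation}
They noted that the maximal arcs of Denniston \cite{Den} give $c_{2,4^j}\to1$, and they suspected that the error term in \eqref{eq:old} is unnecessary. Our first result confirms this and shows that $\frac12$ is the best possible uniform bound.

\begin{thm}\label{thm:half}
For every integer $n\ge2$ and every prime power $q$ we have $c_{n,q}\ge\frac12$. Equality holds if and only if $q=2$ and $n$ is odd.
\end{thm}

In large characteristic, $\frac12$ is not the right constant even asymptotically.

\begin{thm}\label{thm:asym}
Let $n\ge2$ and let $q$ be a power of the prime $p$. Then
$$
c_{n,q}\ge\kappa-O(p^{-1/2}),\qquad\text{where }\ \kappa=\frac{(2-\sqrt2)\pi}{3\zeta(3)}=0.5103\ldots.
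$$
If $n$ is odd or $q$ is a square, then $c_{n,q}\ge2-\sqrt2-O(q^{-1/2})$, where $2-\sqrt2=0.5857\ldots$. The implied constants are absolute.
\end{thm}

The proof also gives an independent set of size $\kappa p^{3/2}+O(p)$ in the Erd\H{o}s--R\'enyi polarity graph of $\PG(2,p)$. The best earlier constant that we know for that problem is $120/73^{3/2}=0.192\ldots$, due to Mubayi and Williford \cite{MW}.

For large $q$, only the parity of the dimension matters.

\begin{thm}\label{thm:parity}
Let $n\ge2$ and let $q$ be a prime power. Then $|c_{n,q}-c_{2,q}|\le9/\sqrt q$ if $n$ is even, and $|c_{n,q}-c_{3,q}|\le9/q$ if $n$ is odd.
\end{thm}

Our last result improves the upper bound in \eqref{eq:old}. By \eqref{eq:basic}, it shows that the eigenvalue bound for $\ia(\Gamma_{n,p})$, which is asymptotic to $p^{(n+1)/2}$, is too large by a constant factor in odd dimension.

\begin{thm}\label{thm:gap}
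There is an absolute constant $\delta>0$ such that $c_{n,p}\le1-\delta$ for every odd $n\ge3$ and every prime $p$.
\end{thm}

The main step is Theorem \ref{thm:segre}: a set of about $p$ points of $\PG(2,p)$, almost all of whose pairs span $2$-secants, lies almost entirely on a conic. We do not compute $\delta$, and we do not determine the limits of $c_{2,p}$ and $c_{3,p}$, if they exist. In particular, we have not been able to decide whether Theorem \ref{thm:gap} holds for even $n$.

Section \ref{sec:lb} reduces the problem to incidence-free pairs and proves Theorem \ref{thm:parity}. The constructions for Theorems \ref{thm:half} and \ref{thm:asym} are in section \ref{sec:ub}, and section \ref{sec:gap} proves Theorem \ref{thm:gap}.

\section{Lower bounds for $i_V(\Gamma_{n,q})$}\label{sec:lb}

If $(S,T)$ is incidence-free, then so is the pair formed by the points $\langle(x,s,0)\rangle$ and hyperplanes $\langle(y,0,t)\rangle^\perp$, where $s,t\in\F_q$ and $x,y$ are fixed representatives of the members of $S,T$. This gives the known inequality (see \cite{DSV,ESZ})
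\begin{equation}\label{eq:cone}
\ia(\Gamma_{n+2,q})\ge q\,\ia(\Gamma_{n,q})\qquad(n\ge1).
\end{equation}
We show that neither \eqref{eq:basic} nor \eqref{eq:cone} loses much.

\begin{lemma}\label{lem:close}
Let $n\ge2$, $\alpha=\ia(\Gamma_{n,q})$ and $\beta=c_{n,q}q^{(n+1)/2}$. Then $\alpha\le\beta\le\alpha+3q$. If $q=2$ and $n$ is odd, then $\alpha=\beta=2^{(n-1)/2}$.
\end{lemma}

\begin{proof}
Let $X$ attain $i_V(\Gamma_{n,q})$. Put $A=X\cap V_1$ and $B=X\cap V_2$, and let $E$ and $F$ be the parts of $V_1$ and $V_2$ outside $X\cup N(X)$. Denote the sizes of these sets by $a,b,e,f$, and put $w=v-a-b\ge0$. By duality we may assume $a\le b$, so $b\ge1$. From
$$
v+w-e-f=|N(X)|=(v-w)(1-\beta/v)
$$
and $\beta\le v$ we obtain
\begin{equation}\label{eq:f}
\beta+w-e\le f\le v-b=a+w.
\end{equation}
Since $(A,F)$ is incidence-free, it follows that $\alpha\ge\beta-e$. Also $|N(X)|<|X|$ by \eqref{eq:basic}, so
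\begin{equation}\label{eq:3b}
v-e\le a+|N(X)|<2a+b\le3b.
\end{equation}
The standard bound $|N(B)|\ge k^2b/(k+\lambda(b-1))$ (see \cite[Lemma 3]{ESZ}) gives $(v-e)(q^{n-1}+\lambda b)\ge k^2b\ge\lambda vb$. Hence $\lambda be\le q^{n-1}(v-e)<3q^{n-1}b$. As $\lambda\ge q^{n-2}$, we have $e<3q$, which proves the first claim.

Now let $q=2$ and let $n\ge3$ be odd. If $(S,T)$ is an incidence-free pair of non-empty sets, then all the corresponding inner products equal $1$. So if $S$ spans a vector space of dimension $d$, then $|S|\le2^{d-1}$ and $|T|\le2^{n+1-d}$. Thus $|S||T|\le2^n$ and $\alpha\le2^{(n-1)/2}$. Equality holds in the latter by \eqref{eq:cone} and $\ia(\Gamma_{1,2})=1$.

Suppose that $\beta>\alpha$. Then $e\ge1$, and $eb\le2^n$ because $(E,B)$ is incidence-free. If $e\ge2$, then $1\le b\le2^{n-1}$ and
$$
e+3b\le 2^n/b+3b\le\max\{2^n+3,\ 2+3\cdot2^{n-1}\}\le v,
$$
contrary to \eqref{eq:3b}. So $e=1$ and $a+w=v-b\ge2^n-1$. Now \eqref{eq:f} gives $f\ge\alpha+w$ and $a\ge\alpha\ge2$. Therefore $af\ge a+f\ge a+w+\alpha>2^n$, a contradiction.
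\end{proof}

\begin{lemma}\label{lem:down}
Let $n=m+2j$, where $m\in\{2,3\}$ and $j\ge0$. Then
$$
\ia(\Gamma_{m,q})\ge q^{-j}\,\ia(\Gamma_{n,q})-6q.
$$
\end{lemma}

\begin{proof}
Take an incidence-free pair with $|S|=|T|=\ia(\Gamma_{n,q})=aq^j$. By \eqref{eq:basic} and \eqref{eq:old}, $a<q^{(m+1)/2}\le q^2$. Choose subspaces $U\subset W$ of $\F_q^{n+1}$ uniformly at random, with $U$ of dimension $j$ and $W$ of codimension $j$. The points of $S$ lying in $W$ but not in $U$ give a set $S'$ of points of $W/U$. The members of $T$ containing $U$ but not $W$ give a set $T'$ of hyperplanes of $W/U$. The pair $(S',T')$ is incidence-free in $\PG(m,q)$.

Let $Y$ be the number of points of $S$ in $W$. Then $a-1\le\E Y\le a$. The events that two distinct points lie in $W$ have non-positive correlation, so $Y$ has variance at most $a$, and $\E|Y-a|\le q+1$. The expected number of points of $S$ in $U$ is at most $aq^{-m-1}\le1$. Two points of $W$ have the same image only if one of the $q+1$ points on their line lies in $U$. So the expected number of such pairs in $S$ is at most $\frac12a^2(q+1)q^{-m-1}\le\frac12(q+1)$.

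Altogether $\E\max\{a-|S'|,0\}\le3q$. By duality the same holds for $T'$. Hence some choice of $U$ and $W$ has $|S'|,|T'|\ge a-6q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parity}]
Write $n=m+2j$ as above and put $\alpha=\ia(\Gamma_{m,q})$. By \eqref{eq:cone} and Lemmas \ref{lem:close} and \ref{lem:down}, both $c_{n,q}q^{(m+1)/2}$ and $c_{m,q}q^{(m+1)/2}$ lie in $[\alpha,\alpha+9q]$.
\end{proof}

\section{Upper bounds for $i_V(\Gamma_{n,q})$}\label{sec:ub}

By \eqref{eq:basic} and \eqref{eq:cone}, it is enough to construct incidence-free pairs in dimensions $2$ and $3$. We use the following values from \cite[Theorem 2]{ESZ}:
\begin{equation}\label{eq:small}
\begin{array}{c|ccccccccc}
q&2&3&4&5&7&9&11&13&16\\ \hline
\ia(\Gamma_{2,q})&2&3&6&7&13&19&28&36&52
\end{array}
\end{equation}

We begin with planes of prime order. As in \cite{MW,ESZ}, incidences are avoided by keeping integer inner products strictly between $0$ and $p$. An integer vector is \emph{primitive} if its entries have greatest common divisor $1$.

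\begin{lemma}\label{lem:sector}
For every prime $p$ we have $\ia(\Gamma_{2,p})\ge\kappa p^{3/2}-O(p)$.
\end{lemma}

\begin{proof}
Let $S$ be the set of primitive integer vectors in the convex region
$$
K=\Big\{x\in\R^3:\ |x|<\sqrt p,\ \ x_3>\sqrt{x_1^2+x_2^2}\Big\}.
$$
By the Cauchy--Schwarz inequality, $0<x\cdot y<p$ for all $x,y\in S$. So modulo $p$ the points $\langle x\rangle$ and the lines $\langle x\rangle^\perp$, for $x\in S$, form an incidence-free pair. If $x,y\in S$ give the same point, then $p$ divides the cross product $x\times y$. Since $|x\times y|<p$, the two vectors are parallel, and hence equal.

The volume of $K$ is $\frac\pi3(2-\sqrt2)p^{3/2}$. M\"obius inversion therefore gives
\[
|S|=\sum_{d<\sqrt p}\mu(d)\left(\frac{\operatorname{vol}K}{d^3}+O\Big(\frac p{d^2}\Big)\right)=\kappa p^{3/2}+O(p).\qedhere
\]
\end{proof}

For a bound without an error term we return to the disc used in \cite{ESZ}, and replace it by a well-chosen ellipse.

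\begin{lemma}\label{lem:prime}
For every prime $p$ we have $\ia(\Gamma_{2,p})\ge\frac12p^{3/2}+\frac14$.
\end{lemma}

\begin{proof}
By \eqref{eq:small} we may assume $p\ge17$. Put
$$
A=\tfrac12p^{3/2}+\tfrac14,\qquad\rho=\sqrt{A/\pi},\qquad R=\frac{p-1}{2\rho},
$$
and note that $1<R^2<p$. For $g\in\mathrm{SL}_2(\R)$ let
$$
t(g)=\sum_{\pm u}\max\{p-1-2\rho|gu|,\,0\},
$$
where $u$ runs over the primitive vectors of $\Z^2$ up to sign. Only those with $|gu|<R$ contribute.

We claim that it suffices to find $g$ with $t(g)\ge A$. The ellipse $\{g^{\mathsf T}z:|z|\le\rho\}$ has area $A$, so by averaging some translate of it contains a set $S$ of at least $A$ integer points. The function $x\mapsto u\cdot x$ maps $S$ into an interval of length $2\rho|gu|$. Hence at least $p-1-2\rho|gu|$ of the lines $u\cdot x=c$ of $\AG(2,p)$ miss the reduction of $S$. Two different contributing vectors satisfy $0<|\det(u,u')|<R^2<p$, so they give different parallel classes. Thus at least $t(g)$ lines miss $S$. Finally, $t(g)\ge A>p$ forces at least two vectors $u$ to contribute. If $x,x'\in S$ are congruent modulo $p$, then $u\cdot(x-x')=0$ for both, so $x=x'$. This proves the claim.

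\medskip
\textsf{Case 1:} $p\ge59$. Give $\mathrm{SL}_2(\R)/\mathrm{SL}_2(\Z)$ its invariant probability measure. By Siegel's mean value theorem \cite{Siegel}, the mean of $\sum_{\pm u}\phi(gu)$ is $\frac3{\pi^2}\int_{\R^2}\phi$ for every even integrable function $\phi$. So $t$ has mean $(p-1)M$, where
$$
M=\frac{R^2}{\pi}=\frac{(p-1)^2}{2p^{3/2}+1}>3.7.
$$
Let $\Omega$ be the event that $|gu|<1/R$ for some primitive $u$. On $\Omega$, every primitive $u'\ne\pm u$ has $|gu'|>R$, because $|gu||gu'|\ge1$. Hence $t\le p-1$ on $\Omega$, and Siegel's theorem shows that $\Omega$ has probability $\omega=3/(\pi^2M)$. Averaging over the complement of $\Omega$, we find $g$ with
$$
\frac{t(g)}{p-1}\ge\frac{M-\omega}{1-\omega}\ge M+\omega(M-1)>M+0.22.
$$
This gives $t(g)\ge A$, since for $p\ge59$ we have
$$
A-(p-1)M=\frac{4A^2-(p-1)^3}{4A}\le\frac{3\sqrt p+1}{2}<0.22(p-1).
$$

\textsf{Case 2:} $17\le p\le53$. Let $g\Z^2$ be the hexagonal lattice, whose minimal length is $\nu=(2/\sqrt3)^{1/2}$. Up to sign it has three primitive vectors of length $\nu$, three of length $\sqrt3\,\nu$ and six of length $\sqrt7\,\nu$. Since $2\rho\nu<1.22\sqrt A$, using the first six or all twelve of them gives
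$$
t(g)\ge t_0:=\max\big\{6(p-1)-10\sqrt A,\ 12(p-1)-30\sqrt A\big\}.
$$
The following table, in which $A$ is rounded up and $t_0$ down, completes the proof.
{\small
\[
\begin{array}{c|cccccccccc}
p&17&19&23&29&31&37&41&43&47&53\\ \hline
A&35.3&41.7&55.5&78.4&86.6&112.8&131.6&141.3&161.4&193.2\\
t_0&36.5&43.4&57.5&79.4&86.9&113.4&135.9&147.4&170.9&207.0
\end{array}
\]}
\end{proof}

To pass to extensions of odd degree we use leading coefficients, in the spirit of \cite{MW}.

\begin{lemma}\label{lem:ext}
For every prime $p$ and integer $j\ge0$,
$$
\ia(\Gamma_{2,p^{2j+1}})\ge\frac{p^2+p}{p^2+p+1}\,p^{3j}\,\ia(\Gamma_{2,p}).
$$
\end{lemma}

\begin{proof}
Write $\F_{p^{2j+1}}=\F_p[z]/(\phi)$. Let $S_0,T_0\subseteq\F_p^3$ be sets of representatives for a largest incidence-free pair. Let $S$ consist of the vectors in $\F_p[z]^3$ of degree at most $j$ whose entries have no common factor and whose leading coefficient vector lies in $S_0$. Define $T$ in the same way from $T_0$.

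For $x\in S$ and $y\in T$, the polynomial $x\cdot y$ is non-zero of degree at most $2j$, so it is non-zero modulo $\phi$. If $x,x'\in S$ are proportional modulo $\phi$, then $x\times x'=0$ by the same degree bound, and our normalisation forces $x=x'$. The same holds in $T$.

Let $N_i$ count the vectors of degree $i$ with no common factor and with a given leading coefficient vector. Extracting the monic greatest common divisor gives $p^{3i}=\sum_{l=0}^ip^lN_{i-l}$. So $N_0=1$ and $N_i=p^{3i}-p^{3i-2}$ for $i\ge1$. With $\theta=(p^2+p)/(p^2+p+1)$, we get $N_0+\dots+N_j=1+\theta(p^{3j}-1)\ge\theta p^{3j}$.
\end{proof}

The remaining cases use subsets of conics.

\begin{lemma}\label{lem:arc}
Let $r$ be a prime power, $1\le s\le r$ an integer, and $t=r^2-(s-1)r+\binom{s-1}2$. Then
$$
\ia(\Gamma_{3,r})\ge\min\{sr,\,t\}\qquad\text{and}\qquad\ia(\Gamma_{2,r^2})\ge r\min\{sr,\,t-1\}.
$$
\end{lemma}

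\begin{proof}
Let $S_0$ consist of $s$ points of a parabola in $\AG(2,r)$. No three are collinear, so $S_0$ meets $s(r+1)-\binom s2$ lines of $\PG(2,r)$ and misses the other $t$. For the first bound, take the points $\langle(x,a)\rangle$ with $\langle x\rangle\in S_0$ and $a\in\F_r$, and the planes $\langle(y,0)\rangle^\perp$ for which $\langle y\rangle^\perp$ misses $S_0$.

For the second, let $\psi:\F_{r^2}\to\F_r$ be the trace. Take the $sr^2$ points $(x,y)$ of $\AG(2,r^2)$ with $(\psi(x),\psi(y))\in S_0$. Each of the $t-1$ affine lines $aX+bY=c$ missing $S_0$ gives $r$ lines $aX+bY=c'$, with $\psi(c')=c$, that miss these points. All the lines obtained are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
If $q=2$ and $n$ is odd, then $c_{n,q}=\frac12$ by Lemma \ref{lem:close}. By \eqref{eq:basic} and \eqref{eq:cone}, it remains to show that $\ia(\Gamma_{3,q})>\frac12q^2$ for $q\ge3$, and that $\ia(\Gamma_{2,q})>\frac12q^{3/2}$ for all $q$.

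Take $s=\lfloor r/2\rfloor+1$ in Lemma \ref{lem:arc}. Then $sr>\frac12r^2$. Since $r^2-xr+\frac12x(x-1)$ decreases on $[0,r]$, we also have $t\ge\frac12r^2+\frac18r(r-2)$. This proves the first inequality, and the second when $q=r^2$ with $r\ge5$. The squares $4$, $9$ and $16$ are covered by \eqref{eq:small}. If $q=p^{2j+1}$, the result follows from Lemmas \ref{lem:prime} and \ref{lem:ext}, because
\[
\frac{p^2+p+1}{p^2+p}\cdot\frac{p^{3/2}}2=\frac{p^{3/2}}2+\frac{\sqrt p}{2(p+1)}<\frac{p^{3/2}}2+\frac14.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
The number $\gamma=2-\sqrt2$ satisfies $1-\gamma+\frac12\gamma^2=\gamma$. So $s=\lceil\gamma r\rceil$ gives $t=\gamma r^2+O(r)$ in Lemma \ref{lem:arc}. With \eqref{eq:basic} and \eqref{eq:cone}, this proves the second statement. Since $\gamma>\kappa$, the first statement remains only for even $n$ and $q=p^{2j+1}$. There it follows in the same way from Lemmas \ref{lem:sector} and \ref{lem:ext}.
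\end{proof}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

Segre \cite{Segre} used his lemma of tangents to attach an algebraic curve to any arc of $\PG(2,q)$. By counting points on this curve, Voloch \cite{Voloch} showed that for odd primes $p$ every arc with more than $\frac{44}{45}p+\frac89$ points lies on a conic. The lemma of tangents has also been applied to sets other than arcs, for example in \cite{BM,BC}. We follow the strategy of Segre and Voloch, but must allow $o(p^2)$ pairs to lie on longer secants. To tolerate them we interpolate a quotient of two polynomials, much as in Berlekamp--Welch decoding. Throughout this section, asymptotic notation refers to a sequence of configurations.

For a branch $\gamma$ of a non-linear irreducible plane curve, let $m_\gamma$ be its multiplicity and $j_\gamma>m_\gamma$ its intersection number with its tangent line. We need two results of St\"ohr and Voloch \cite{SV}.

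\begin{lemma}\label{lem:sv}
Let $C$ be an irreducible plane curve of degree $d$ over $\overline{\F}_p$, where $2\le d<p/2$.
\begin{enumerate}[\rm (a)]
\item We have $\sum_\gamma(m_\gamma+j_\gamma-3)\le3d^2$, where $\gamma$ runs over the branches of $C$.
\item If $C$ is defined over $\F_p$ and $d\ge3$, then $C$ has at most $\frac25dp+2d^2$ non-singular $\F_p$-rational points.
\end{enumerate}
\end{lemma}

Here (a) is \cite[Theorem 1.5]{SV} for the linear series cut out by lines, whose ramification divisor has degree $3(2g-2)+3d$. Part (b) is \cite[Theorem 2.13]{SV} for the series cut out by conics, which gives the bound $\frac15(10(2g-2)+2d(p+5))$. In both, the genus satisfies $2g-2\le d(d-3)$. The hypothesis $2d<p$ makes the first series classical, and makes the second Frobenius classical whenever there is a rational point to count.

\begin{thm}\label{thm:segre}
Let $p\to\infty$ through primes. Let $A$ be a set of $(1+o(1))p$ points of $\PG(2,p)$ such that the sum of $|A\cap\ell|^2$ over the lines $\ell$ with $|A\cap\ell|\ge3$ is $o(p^2)$. Then some non-singular conic contains $(1-o(1))p$ points of $A$.
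\end{thm}

\begin{proof}
We work in the dual plane, where $A$ becomes a set $\LL$ of lines. Let $r_z$ be the number of these through a point $z$, so that $\sum_{r_z\ge3}r_z^2=o(p^2)$. We must find a non-singular conic tangent to $(1-o(1))p$ of the lines.

There are $(\frac12+o(1))p^2$ points with $r_z=2$, so $\LL$ covers only $(\frac12+o(1))p^2$ rational points. Choose coordinates in which $(0:1:0)$ is not covered. Each $\ell\in\LL$ then has an equation $Y=u_\ell(X)=a_\ell X+b_\ell$. Call two lines of $\LL$ \emph{linked} if they meet at an affine point with $r_z=2$. Only $o(p^2)$ pairs are not linked. So there are a positive integer $t=o(p)$ and a set $\LL'\subseteq\LL$ of $(1-o(1))p$ lines, each linked to at least $\max\{p,|\LL|\}-t$ lines of $\LL$.

\medskip
\textsf{Step 1: the lemma of tangents.} For $\ell\in\LL'$ write, in lowest terms,
$$
f_\ell(X)=\frac{X^p-X}{\prod_{m\in\LL\setminus\{\ell\}}(u_\ell(X)-u_m(X))}=\frac{g_\ell(X)}{h_\ell(X)}.
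$$
The lines linked to $\ell$ cancel distinct factors of $X^p-X$. So $g_\ell$ and $h_\ell$ have degree at most $t$, and all their roots lie in $\F_p$. If $\ell,\ell'\in\LL'$ are linked at $(x,y)$, then, since $X^p-X$ has derivative $-1$,
\begin{equation}\label{eq:tan}
f_\ell(x)=\frac{-1}{(a_\ell-a_{\ell'})\prod_{m\ne\ell,\ell'}(y-u_m(x))}=-f_{\ell'}(x).
\end{equation}
This value is finite and non-zero.

\medskip
\textsf{Step 2: interpolation.} We look for $P,Q\in\F_p[X,Y]$ of degree at most $8t$ such that
\begin{equation}\label{eq:PQ}
h_\ell(X)^2P(X,u_\ell(X))-g_\ell(X)^2Q(X,u_\ell(X))=0\qquad\text{for all }\ell\in\LL'.
\end{equation}
Impose these identities one line at a time. The left side has degree at most $10t$. The $i$th line is linked to at least $i-t$ earlier lines, and by \eqref{eq:tan} its left side already vanishes at the corresponding distinct values of $X$. So the $i$th line adds at most $\max\{11t+1-i,0\}$ linear conditions. The total is at most $\frac12\cdot11t(11t+1)$, which is less than the number $(8t+1)(8t+2)$ of unknowns. Hence there is a solution $(P,Q)\ne(0,0)$.

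Neither polynomial is zero, since the other would then vanish on more than $8t$ lines. Remove from $\LL'$ the at most $16t$ lines on which $PQ$ vanishes identically, and divide $P$ and $Q$ by their greatest common divisor. Then \eqref{eq:PQ} still holds, and $P,Q$ are coprime.

\medskip
\textsf{Step 3: an everywhere tangent curve.} Write $PQ=GH^2$ with $G,H\in\F_p[X,Y]$ and $G$ squarefree. Suppose that $G$ is constant. Then $P=P_1^2$ and $Q=Q_1^2$ over $\overline{\F}_p$, and on each $\ell\in\LL'$ we have $h_\ell P_1=\pm g_\ell Q_1$ for some sign. By \eqref{eq:tan}, two linked lines with the same sign meet at a common zero of $P$ and $Q$. This gives at least $(\frac14-o(1))p^2$ common zeros, whereas B\'ezout's theorem allows at most $64t^2$. So $G$ is not constant.

Let $\CC$ be the projective closure of $G=0$, with the line at infinity added if $\deg G$ is odd. This is a reduced curve over $\F_p$ of even degree $D$, where $2\le D=o(p)$. By \eqref{eq:PQ}, the restriction of $G$ to any $\ell\in\LL'$ is a non-zero square. Hence all intersection numbers of $\ell$ with $\CC$ are even, including the one at infinity.

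\medskip
\textsf{Step 4: counting points of tangency.} Work over $\overline{\F}_p$. Let $Z$ be the set of non-singular points of $\CC$ that lie on a line of $\LL'$. By Step 3, such a line must be the tangent at that point. In particular, no point of $Z$ is on a linear component.

We count the $D|\LL'|$ intersections of $\CC$ with the lines of $\LL'$ branch by branch. A branch at a point of $Z$ contributes $j_\gamma=2+(m_\gamma+j_\gamma-3)$. A branch at a singular point $z$ contributes at most $r_z$ if it lies on a linear component. Otherwise it contributes at most
$$
m_\gamma r_z+j_\gamma-m_\gamma\le m_\gamma(r_z+1)+(m_\gamma+j_\gamma-3).
$$
Let $m_z$ be the multiplicity of $\CC$ at $z$. By Lemma \ref{lem:sv}(a),
$$
D|\LL'|\le2|Z|+3D^2+\sum_{z\text{ singular}}m_z(r_z+1).
$$
A reduced curve satisfies $\sum m_z(m_z-1)\le D(D-1)$, so the sum of $m_z^2$ over the singular points is at most $2D^2$. Thus the terms above with $r_z\le2$ total $O(D^2)$. By the Cauchy--Schwarz inequality, those with $r_z\ge3$ total $o(Dp)$. Hence $|Z|\ge(\frac12-o(1))Dp$.

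A non-rational point of $Z$ is affine and has $X$-coordinate outside $\F_p$, where no $g_\ell$ or $h_\ell$ vanishes. By \eqref{eq:PQ} it is a common zero of $P$ and $Q$. Each irreducible factor of $G$ divides only one of $P$ and $Q$, so by B\'ezout's theorem there are at most $8tD=o(Dp)$ such points.

It follows that some irreducible component $C$ of $\CC$, of degree $d\ge2$, contains at least $(\frac12-o(1))dp$ rational points of $Z$. It is the only component through these points, so it is defined over $\F_p$. Since $d=o(p)$, Lemma \ref{lem:sv}(b) forces $d=2$. The tangents to $C$ at these $(1-o(1))p$ points are distinct lines of $\LL'$.
\end{proof}

Next we show that a nearly extremal pair in odd dimension behaves like an ovoid.

\begin{lemma}\label{lem:two}
Let $m\ge2$ and $p^m\to\infty$. Let $(S,T)$ be incidence-free in $\PG(2m-1,p)$, with $|S|=|T|=(1+o(1))p^m$. Write $s(L)$ for the number of points of $S$ in a subspace $L$ of $\F_p^{2m}$. If $L$ is uniformly random of dimension $m$, then
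$$
\E\big[(s(L)-2)^2\,\mathbf 1_{s(L)\ge1}\big]=o(1).
$$
\end{lemma}

\begin{proof}
A given point lies in $L$ with probability $(1+o(1))p^{-m}$, and two given points do so with probability $(1+o(1))p^{-2m}$. So $s$ and $s(s-1)$ both have mean $1+o(1)$. As $(s-2)^2=s(s-1)-3s+4$, the expectation in the lemma equals $4\Pr(s\ge1)-2+o(1)$. In particular $\Pr(s\ge1)\ge\frac12-o(1)$. Dually, $L$ lies in a member of $T$ with probability at least $\frac12-o(1)$. These two events are disjoint, so $\Pr(s\ge1)=\frac12+o(1)$.
\end{proof}

\begin{lemma}\label{lem:three}
There is no sequence of incidence-free pairs $(S,T)$ in $\PG(3,p)$ with $p\to\infty$ through primes and $|S|=|T|=(1+o(1))p^2$.
\end{lemma}

\begin{proof}
Suppose there is. For any point set $Y$, double counting gives
\begin{equation}\label{eq:var}
\sum_{\text{planes }\pi}\Big(|Y\cap\pi|-\frac kv|Y|\Big)^2\le p^2|Y|,\qquad\text{where }\ \frac1{p+1}<\frac kv<\frac1p.
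\end{equation}
So all but $o(p^3)$ planes contain $(1+o(1))p$ points of $S$. By Lemma \ref{lem:two}, the sum of $s(L)^2$ over the lines with $s(L)\ge3$ is $o(p^4)$. Each line is in $p+1$ planes, so by Markov's inequality all but $o(p^3)$ plane sections of $S$ satisfy the hypotheses of Theorem \ref{thm:segre} uniformly. Call these planes \emph{good}. Each good plane $\pi$ contains a non-singular conic $C_\pi$ whose set of rational points differs from $S\cap\pi$ in $o(p)$ points, uniformly in $\pi$.

\medskip
\textsf{Step 1: some quadric contains most of $S$.} Call a pair $(x,\pi)$ with $x\in S\cap\pi$ \emph{bad} unless $\pi$ is good and $x\in C_\pi$. There are $o(p^4)$ bad pairs. So there is $S'\subseteq S$ with $|S\setminus S'|=o(p^2)$ such that every point of $S'$ is in $o(p^2)$ bad pairs. For $(1-o(1))p^3$ good planes we have $|C_\pi\setminus S'|=o(p)$. Each of these conics contains about $p^2/2$ of the $O(p^4)$ pairs of points of $S'$. Hence two of them, say $C_1\subset\pi_1$ and $C_2\subset\pi_2$, share two points.

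Take coordinates in which $\pi_1$ is $x_3=0$ and $\pi_2$ is $x_4=0$. Scale the equations $F_1(x_1,x_2,x_4)$ and $F_2(x_1,x_2,x_3)$ of the two conics so that they have the same restriction $F_0(x_1,x_2)$ to $\pi_1\cap\pi_2$. The quadrics
$$
\QQ_\tau:\ F_1+F_2-F_0+\tau x_3x_4=0\qquad(\tau\in\F_p)
$$
all meet $\pi_i$ in $C_i$, and they partition the points outside $\pi_1\cup\pi_2$. Put $S_\tau=(S\cap\QQ_\tau)\setminus(\pi_1\cup\pi_2)$.

The line $\pi_1\cap\pi_2$ has $p-1$ points off the conics. Each lies on at least $(p-3)/2$ other secants of $C_1$, and likewise for $C_2$. So at least $(\frac14-o(1))p^3$ planes meet $C_1\cup C_2$ in exactly four rational points. Discard the $o(p^3)$ planes for which one of these points is outside $S'$ or forms a bad pair with the plane.

For each remaining $\pi$, the conic $C_\pi$ contains the four points. A fifth point of $C_\pi$, chosen outside $\pi_1\cup\pi_2$, lies on some $\QQ_\tau$. Then $C_\pi\subseteq\QQ_\tau$ by B\'ezout's theorem, and so $|S_\tau\cap\pi|\ge0.9p$. If every $|S_\tau|$ were at most $0.8p^2$, then \eqref{eq:var} would allow at most $\sum_\tau100|S_\tau|=O(p^2)$ such planes. Hence some $\QQ=\QQ_\tau$ contains more than $0.8p^2$ points of $S$.

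\medskip
\textsf{Step 2: too few planes miss $S$.} Since $\QQ$ has a non-singular plane section, it is elliptic, hyperbolic, or a cone over a conic. So $|\QQ|\le(p+1)^2$, and $Y=\QQ\setminus S$ has at most $0.21p^2$ points for large $p$. A plane of $T$ meets $\QQ$ only in points of $Y$, and every plane meets $\QQ$ in either one point or at least $p+1$ points.

By \eqref{eq:var}, at most $0.21p^2/0.79^2<0.34p^2$ planes contain $p+1$ or more points of $Y$. The number of planes of $T$ meeting $\QQ$ in one point is zero if $\QQ$ is hyperbolic, at most $|Y|$ if it is elliptic, and at most $\binom p2$ if it is a cone. Thus $|T|<0.84p^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Suppose that $c_{2m-1,p}\to1$ along a sequence of pairs $(m,p)$ with $m\ge2$ and $p$ prime. Then $p^m\to\infty$ by \eqref{eq:old}. By Lemma \ref{lem:close} we may assume that $p$ is odd, and there are incidence-free pairs with $|S|=|T|=(1-o(1))p^m$. After passing to a subsequence, one of two cases occurs.

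\medskip
\textsf{Case 1:} $p\to\infty$. Lemma \ref{lem:down} gives $\ia(\Gamma_{3,p})\ge(1-o(1))p^2$, contrary to Lemma \ref{lem:three}.

\medskip
\textsf{Case 2:} $p$ is fixed and $m\to\infty$. Choose subspaces $U\subset W$ of dimensions $m-2$ and $m+1$ uniformly at random. There are only $p^2+p+1$ subspaces $L$ of dimension $m$ between them. So by Lemma \ref{lem:two}, with probability $1-o(1)$ all of these have $s(L)\in\{0,2\}$. We claim that then $s(W)\le2$.

The points of $S$ in $W$ but not in $U$ project to a multiset $B$ in the projective plane of $W/U$. If $s(U)=2$, then $B$ is empty. If $s(U)=1$, then every line contains exactly one point of $B$, which is impossible. If $s(U)=0$ and $|B|>2$, then $B$ has no repeated point and meets every line in $0$ or $2$ points. The lines through a point of $B$ show that $|B|=p+2$, while the lines through a point outside $B$ show that $|B|$ is even. As $p$ is odd, this proves the claim.

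Since $\E s(W)^2=O(1)$, the claim and the Cauchy--Schwarz inequality give $\E s(W)\le2+o(1)$. But $\E s(W)=p+o(1)$ and $p\ge3$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} S. Ball and B. Csajb\'ok, On sets of points with few odd secants, arXiv:1711.10876.

\bibitem{BM} A. Blokhuis and F. Mazzocca, The finite field Kakeya problem, arXiv:0911.4370.

\bibitem{Den} R. H. F. Denniston, Some maximal arcs in finite projective planes, \emph{J. Combin. Theory} 6 (1969), 317--319.

\bibitem{DSV} S. De Winter, J. Schillewaert and J. Verstraete, Large incidence-free sets in geometries, \emph{Electron. J. Combin.} 19(4) (2012), \#P24.

\bibitem{ESZ} A. Elvey Price, M. A. Surani and S. Zhou, The isoperimetric number of the incidence graph of $\PG(n,q)$, \emph{Electron. J. Combin.} 25(3) (2018), \#P3.20; arXiv:1612.03293.

\bibitem{Haemers} W. H. Haemers, Interlacing eigenvalues and graphs, \emph{Linear Algebra Appl.} 226--228 (1995), 593--616.

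\bibitem{HMTW} P. Heering, K. Metsch, V. Taranchuk and Zs. Weiner, A note on the chromatic number of Kneser graphs on chambers of projective planes and incidence-free sets, arXiv:2605.12030.

\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson, Expander graphs and their applications, \emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.

\bibitem{MPS} S. Mattheus, F. Pavese and L. Storme, On the independence number of graphs related to a polarity, arXiv:1704.00487.

\bibitem{MW} D. Mubayi and J. Williford, On the independence number of the Erd\H{o}s--R\'enyi and projective norm graphs and a related hypergraph, \emph{J. Graph Theory} 56 (2007), 113--127.

\bibitem{Segre} B. Segre, Introduction to Galois geometries, \emph{Atti Accad. Naz. Lincei Mem.} 8 (1967), 133--236.

\bibitem{Siegel} C. L. Siegel, A mean value theorem in geometry of numbers, \emph{Ann. of Math.} 46 (1945), 340--347.

\bibitem{SAM} S. Spiro, S. Adriaensen and S. Mattheus, Incidence-free sets and edge domination in incidence graphs, arXiv:2211.14339.

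\bibitem{Stinson} D. R. Stinson, Nonincident points and blocks in designs, \emph{Discrete Math.} 313 (2013), 447--452.

\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, Weierstrass points and curves over finite fields, \emph{Proc. London Math. Soc.} (3) 52 (1986), 1--19.

\bibitem{Voloch} J. F. Voloch, Arcs in projective planes over prime fields, \emph{J. Geom.} 38 (1990), 198--200.

\end{thebibliography}
\end{document}
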